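# A Uniqueness Theorem for $n$-fold Delooping Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-fold delooping machine is a functor $B$ from $E_n$ spaces to $(n-1)$-connected spaces, together with a natural group completion $X\to\Omega^nBX$. The group completion is only required to be an $H$-map. For $n=\infty$, May and Thomason proved that there is just one machine.

One might expect the same for finite $n$, but this fails by a sign. We prove that $B$ is always equivalent to May's functor, through a contractible space of equivalences, and that the space of machines is the space of based self-equivalences of $S^n$. The theorem holds after localization at any prime and is false rationally. For connected $E_n$ spaces, $1\le n\le\infty$, we deduce that naturality up to homotopy suffices, and that a functor preserving sifted colimits need only have the right homotopy groups as abstract groups.

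## 1. Introduction

A delooping machine converts a space with a sufficiently coherent multiplication into an iterated classifying space. Such machines were built by Boardman and Vogt [BV], May [May], Segal [Se1, Se2], Cobb [Co] and others. Their methods look unrelated, and one wants a theorem saying that the method does not matter.

For infinite loop spaces this is the theorem of May and Thomason [MT]. Their only axiom is that the zeroth space of the output is naturally a group completion of the input. Thomason [Th] treated single loop spaces. For the intermediate cases a solution was proposed by Dunn [D2]. Fiedorowicz and Vogt report that it has gaps, and they name the problem as a motivation for their additivity theorem [FV, Section 1]. To our knowledge it has remained open. We solve it under the axiom of May and Thomason. Write $B^n$ for May's delooping functor and $\eta:X\to\Omega^nB^nX$ for its group completion.

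**Uniqueness Theorem:** Let $2\le n<\infty$, let $B$ be a functor from $E_n$ spaces to $(n-1)$-connected based spaces, and let $\iota:X\to\Omega^nBX$ be a natural group completion. Then $B$ is naturally equivalent to $B^n$, and the space of such equivalences is contractible. The equivalence carries $\iota$ either to $\eta$ or to $\eta$ composed with a reflection of $S^n$.

If $\iota$ is assumed to be a map of $E_n$ spaces, the equivalence $B\simeq B^n$ is a restatement of the recognition principle [May], [HA, §5.2.6]. Without that assumption $\Omega^nBX$ carries two $E_n$ structures, one from $X$ and one from the loop coordinates. The axiom relates only their binary products, and only up to homotopy.

For $n=\infty$ the two structures can be made to interchange, and interchanging $E_\infty$ structures agree. For finite $n$, interchange would by additivity produce an $E_{2n}$ structure, which in general does not exist. Moreover, we shall see that rational $E_n$ spaces have a second, inequivalent delooping functor. So the proof has to use torsion.

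The theorem allows us to weaken the axiom considerably. The following result appears to be new for $n=1$ and $n=\infty$ as well.

**Rigidity Theorem:** Let $1\le n\le\infty$, and let $B$ be a homotopy functor from connected $E_n$ spaces to $n$-connected based spaces (to connected spectra if $n=\infty$). Then $B\simeq B^n$ under either of the following hypotheses.

1. There are based weak equivalences $X\simeq\Omega^nBX$ which are natural up to homotopy.
2. $B$ preserves sifted homotopy colimits, and $\pi_i\Omega^nBX$ is abstractly isomorphic to $\pi_iX$ for all $i$ and all $X$ of finite type.

Other uniqueness statements are known. Badzioch, Chung and Voronov [BCV] show that an algebraic theory which acts on $n$-fold loop spaces, and recognizes them through this action, is equivalent to the theory of all natural operations. Gepner, Groth and Nikolaus [GGN] treat $n=\infty$ by universal properties of additive $\infty$-categories.

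Our method is related to the desuspension theorems of Hopkins [Ho], of Klein, Schwänzl and Vogt [KSV], and of Blomquist and Harper [BH]. These recognize $n$-fold suspensions among $(n+1)$-connected spaces. We need the case of $S^n$, which lies two steps outside that range. The theorem of Flynn-Connolly, Moreno-Fernández and Wierstra [FMW] has no connectivity hypothesis, but it concerns strict coactions of the little cubes operad, and a machine provides only a homotopy coherent one.

The proof runs as follows. By the Yoneda lemma, a machine is a system of $n$ interchanging cogroup structures on $S^n$. We use them one at a time to desuspend the sphere. After $n-1$ steps the remaining structure is an associative word in the pronilpotent completion of the free group on $x,y$. Rationally these words form a family $(x^ty^t)^{1/t}$. A computation with $2\times2$ matrices shows that no prime divides $t$.

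Sections 2 and 3 contain the definitions, two examples, and the translation into cogroups. The main results are stated in Section 4, and Section 5 reduces the Uniqueness Theorem to two propositions. The first is proved in Sections 6 and 7, the second in Section 8. Section 9 proves the Rigidity Theorem.

## 2. $E_n$ structures and delooping machines

We use $\infty$-categories as in [HTT], so limits and colimits are homotopy limits and colimits. Functor categories are formed in a larger universe.

Let $\mathcal S_*$ be the $\infty$-category of based spaces and $\mathcal S_m$ the full subcategory of $(m-1)$-connected ones. Let $\mathrm{Sp}_m$ be the $\infty$-category of $(m-1)$-connected spectra. An object has *finite type* if its homotopy groups are finitely generated. $\operatorname{Aut}(Y)$ denotes the space of based self-equivalences of $Y$.

**2.1** On $\mathcal S_m$, $m\geq1$, and on $\mathrm{Sp}_m$, the functor $\operatorname{Map}(S^m,-)$ is conservative and preserves sifted colimits [HA, §5.2.6, §1.4.3]. Hence the finite wedges of $m$-spheres generate these $\infty$-categories under sifted colimits, and the compact projective objects are their retracts [HTT, §5.5.8].

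**2.2 Definition:** Let $X$ be a homotopy associative and homotopy commutative $H$-space, and let $Y$ be a loop space. An $H$-map $X\to Y$ is a *group completion* if it exhibits $\pi_0Y$ as the universal group of $\pi_0X$ and induces isomorphisms $H_*(X)[(\pi_0X)^{-1}]\cong H_*(Y)$ for all field coefficients.

A homology equivalence between spaces with simple components is an equivalence. So a group completion of a grouplike $X$ is an equivalence.

**2.3** Let $\mathcal A_n$ be the $\infty$-category obtained from the algebras over the little $n$-cubes operad $\mathcal C_n$ by inverting the weak equivalences. It is the $\infty$-category of $E_n$ monoids in spaces [PS]. Let $U:\mathcal A_n\to\mathcal S_*$ be the forgetful functor. Any other $E_n$ operad gives the same pair $(\mathcal A_n,U)$. This includes the tensor products of [D1] and [FV].

We use the recognition principle in the following form [May], [Se1], [CLM], [HA, §5.2.6]. The functor $\Omega^n:\mathcal S_n\to\mathcal A_n$ is fully faithful, its image consists of the grouplike objects, and it has a left adjoint $B^n$. For $n\ge2$ the unit $\eta$ is a group completion. The same holds for $n=\infty$ with $\mathrm{Sp}_0$ in place of $\mathcal S_n$.

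**2.4 Definition:** Let $2\le n<\infty$ and $k\ge1$. A *$k$-fold delooping machine for $E_n$ spaces* is a functor $B:\mathcal A_n\to\mathcal S_k$ with a natural transformation $\iota:U\to\Omega^kB$ such that each $\iota_X$ is a group completion. For $n=1$ we define $B$ on grouplike objects only, and we require only that $\iota$ be an equivalence of based spaces.

Let $M(n,k)$ be the space of machines $(B,\iota)$. Let $D(n,k)$ be the space of those functors $B$ which admit some $\iota$. Its paths are arbitrary natural equivalences.

**2.5 Remark:** A point-set functor on $\mathcal C_n$-spaces with a natural based group completion preserves weak equivalences, by 2.2. It therefore defines a machine in our sense. No continuity is needed.

Conversely, an equivalence between two such functors gives a chain of natural weak equivalences on any small category of $\mathcal C_n$-spaces [HTT, 4.2.4.4]. Suppose the functors preserve filtered homotopy colimits, as $B^n$ does. Then homotopy left Kan extension from the spaces of cardinality at most $2^{\aleph_0}$ extends the chain to all $\mathcal C_n$-spaces.

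**2.6 Lemma:** Restriction along $\Omega^n:\mathcal S_n\to\mathcal A_n$ identifies $M(n,k)$ with the space of pairs
$$F:\mathcal S_n\to\mathcal S_k,\qquad\theta:\Omega^n\xrightarrow{\ \simeq\ }\Omega^kF,$$
where $\theta$ is a natural equivalence of based spaces. It identifies $D(n,k)$ with the space of those $F$ which admit some $\theta$.

**Proof.** For $n=1$ this is 2.3. Let $n\ge2$ and let $(B,\iota)$ be a machine. Since $\eta$ induces an isomorphism on localized homology, $\Omega^kB(\eta)$ is a homology equivalence of loop spaces. So $B(\eta)$ is an equivalence, and $B\simeq FB^n$ with $F=B\Omega^n$.

Precomposition with $B^n$ is fully faithful and right adjoint to precomposition with $\Omega^n$. Hence transformations $\iota:U\to\Omega^kFB^n$ correspond to transformations $\theta:\Omega^n\to\Omega^kF$, by $\iota=\theta B^n\circ\eta$. If $\iota$ is a group completion, then $\theta$ is an equivalence.

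Conversely, let $\theta$ be a natural equivalence. It transports the loop product of $\Omega^kF$ to a natural unital product on $\Omega^n$. This product is classified by an element of $\pi_n(S^n\vee S^n)=\mathbb Z^2$, which is $(1,1)$ by unitality. So $\theta$ is an $H$-map, and $\theta B^n\circ\eta$ is a group completion. $\square$

**2.7 Definition:** Let $R\subseteq\mathbb Q$ be a subring and $n\ge2$. Let $\mathcal S_n^R\subseteq\mathcal S_n$ consist of the spaces whose homotopy groups are $R$-modules. Define $M_R(n,k)$ and $D_R(n,k)$ by the descriptions in 2.6, with $\mathcal S^R_n$ as the domain of $F$.

The theorem of May and Thomason suggests the following.

**2.8 Naive Conjecture:** $M(n,n)$ is connected.

**2.9 Example:** Let $F=\mathrm{id}$ and let $\theta$ be induced by a reflection of $S^n$, $n\ge2$. A path from this machine to the standard one would be a natural self-map of $Y\in\mathcal S_n$ acting by $-1$ on all homotopy groups. It would send a Whitehead product $[a,b]$ both to $-[a,b]$ and to $[-a,-b]=[a,b]$. This is impossible for $Y=S^n\vee S^n$, so 2.8 is false.

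**2.10 Example:** For $n\ge2$ let $FY=K(\pi_nY,n)\times\tau_{\ge n+1}Y$. If $G=\Omega^nY$ has identity component $G_0$, then $\Omega^nFY=\pi_0G\times G_0$. Translation by chosen points in the components gives an $H$-equivalence $\pi_0G\times G_0\to G$ which is natural up to homotopy. But $FS^n\not\simeq S^n$. So connectedness cannot be dropped from part (1) of the Rigidity Theorem.

## 3. Interchanging cogroup structures

**3.1 Definition:** Let $\mathcal C$ be a pointed $\infty$-category with finite coproducts. A *cogroup* in $\mathcal C$ is a group object in $\mathcal C^{op}$ [HTT, §7.2.2]. Thus it is a cosimplicial object $Y^\bullet$ with $Y^0\simeq*$ such that $Y^S\vee Y^T\to Y^j$ is an equivalence whenever $[j]=S\cup T$ and $|S\cap T|=1$. Its *underlying object* is $Y^1$.

Cogroups again form a pointed $\infty$-category $\operatorname{coGrp}(\mathcal C)$ with finite coproducts, so the construction can be iterated. An object of $\operatorname{coGrp}^k(\mathcal C)$ is an object of $\mathcal C$ with $k$ coherently interchanging cogroup structures.

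**3.2** For a based space $X$ let $C^\bullet X$ be the Čech conerve of $X\to*$. It is a cogroup with $C^jX\simeq\bigvee_j\Sigma X$. We use the same notation for chain complexes.

The coaugmented conerve is the left Kan extension of the arrow $X\to*$. So if $Y^0\simeq*$, then
$$\operatorname{Map}(C^\bullet X,Y^\bullet)\simeq\operatorname{Map}(X,\operatorname{Tot}Y^\bullet).$$
Hence $C^\bullet:\mathcal S_*\to\operatorname{coGrp}(\mathcal S_*)$ is left adjoint to $\operatorname{Tot}$.

From now on we fix $R\subseteq\mathbb Q$. Let $S^q_R$ be the $R$-local sphere; in particular $S^1_R=K(R,1)$. Let $\mathcal W_q\subseteq\mathcal S_*$ be the full subcategory of finite wedges of copies of $S^q_R$. The number of copies is the *rank*. The rank of an iterated cogroup is that of its underlying object.

**3.3 Proposition:** Let $n\ge2$, or let $n=1$ and $R=\mathbb Z$. Then $D_R(n,k)$ is equivalent to the space of objects of rank one in $\operatorname{coGrp}^k(\mathcal W_n)$. The space $M_R(n,k)$ is the fibre of the forgetful map from this space to $B\operatorname{Aut}(S^n_R)$.

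**Proof.** Looping is an equivalence $\mathcal S_k\simeq\operatorname{Grp}(\mathcal S_{k-1})$ [HTT, 7.2.2.11]. By iteration,
$$\operatorname{Fun}(\mathcal S_n^R,\mathcal S_k)\simeq\operatorname{Grp}^k\operatorname{Fun}(\mathcal S^R_n,\mathcal S_*),$$
and the underlying object of $F$ is $\Omega^kF$. The Yoneda embedding $\mathcal W_n^{op}\to\operatorname{Fun}(\mathcal S^R_n,\mathcal S_*)$ is fully faithful and preserves finite products. Its image consists of the finite powers of $\Omega^n=\operatorname{Map}(S^n_R,-)$. A $k$-fold group object with underlying object $\Omega^n$ takes all its values in this image. Finally, $\theta$ is precisely an identification of the underlying object with $\Omega^n$. $\square$

## 4. Main results

**4.1 Uniqueness Theorem:** Let $1\le k\le n<\infty$. Then
$$D(n,k)\simeq B\operatorname{Aut}(S^{n-k}),\qquad M(n,k)\simeq\operatorname{Aut}(S^n)/\operatorname{Aut}(S^{n-k}),$$
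where the homotopy quotient is formed along $k$-fold suspension. In particular, $D(n,n)$ is contractible and $M(n,n)\simeq\operatorname{Aut}(S^n)$. For $k>n$ there are no machines.

So the functor of every $k$-fold machine is equivalent to $\Omega^{n-k}B^n$. For $k<n$ there is one machine up to equivalence. For $k=n$ there are two, namely May's and its reflection. This gives the theorem of the introduction. For $n=1$ the reflection is not an $H$-map, so imposing that condition leaves a single machine, in agreement with [Th].

**4.2 Theorem:** Let $n\ge2$.

(i) If $R\ne\mathbb Q$, then $D_R(n,n)$ is contractible and $M_R(n,n)\simeq\operatorname{Aut}(S^n_R)$.

(ii) $D_{\mathbb Q}(n,n)\simeq*\sqcup B\mathbb Q^\times$. The first component contains the identity. All values of a functor in the second component are loop spaces.

**4.3 Theorem:** Let $\mathcal C$ be $\mathcal S_m$ with $m\ge2$, or $\mathrm{Sp}_m$. A functor $F:\mathcal C\to\mathcal C$ is equivalent to the identity under either of the following hypotheses.

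(i) There are natural isomorphisms of groups $\pi_i\cong\pi_iF$ for all $i$. For each prime $p$ and each $i\ge m$, the image under $F$ of the Bockstein $\beta:K(\mathbb Z/p,i)\to K(\mathbb Z,i+1)$ is not null.

(ii) $F$ preserves sifted colimits, and $\pi_iFX$ is abstractly isomorphic to $\pi_iX$ for all $i$ and all $X$ of finite type.

The functor $X\mapsto\prod_iK(\pi_iX,i)$ shows that the conditions on homotopy groups alone do not suffice.

**4.4 Corollary:** The Rigidity Theorem of the introduction holds.

**Proof.** By 2.3, $\Omega^n$ identifies $\mathcal S_{n+1}$, or $\mathrm{Sp}_1$ if $n=\infty$, with the $\infty$-category of connected $E_n$ spaces. Apply 4.3 to $F=B\Omega^n$. Hypothesis (2) is 4.3(ii).

Under hypothesis (1), the functors $\Omega^nF$ and $\Omega^n$ are isomorphic on homotopy categories. This gives natural isomorphisms $\pi_i\cong\pi_iF$. It also identifies $\Omega^nF\beta$ with $\Omega^n\beta$. The latter is a Bockstein between connected Eilenberg–Mac Lane spaces, so it is not null. $\square$

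**4.5 Corollary:** For $1\leq n<\infty$, the space of self-equivalences of the $\infty$-category $\mathcal S_n$ is contractible. Hence any two equivalences from a given $\infty$-category to $\mathcal S_n$ agree, in an essentially unique way.

**Proof.** A retract of a finite wedge of $n$-spheres is again such a wedge. For $n\ge2$ this follows from homology, and for $n=1$ from the Nielsen–Schreier theorem. By 2.1, $S^n$ is therefore the only nonzero compact projective object which is indecomposable under coproducts. So a self-equivalence $F$ satisfies $F^{-1}S^n\simeq S^n$, that is, $\Omega^nF\simeq\Omega^n$. Thus the self-equivalences form a nonempty union of components of $D(n,n)\simeq*$. $\square$

## 5. Outline of the proofs

**5.1 Definition:** Let $\Phi_a=R*\dots*R$ be the free product of $a$ copies of the additive group $R$. Let $\Gamma_r$ denote the lower central series, and put
$$\widehat\Phi_a=\lim_r\Phi_a/\Gamma_{r+1}\Phi_a,$$
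filtered by the kernels of the projections. Let $\mathcal F$ be the ordinary category of the groups $\widehat\Phi_a$, $a\ge0$, and filtration preserving homomorphisms.

Restriction gives $\mathcal F(\widehat\Phi_b,\widehat\Phi_a)=\operatorname{Hom}(\Phi_b,\widehat\Phi_a)$. So $\widehat\Phi_a$ is the $a$-fold coproduct of $\widehat\Phi_1=R$. We call $a$ its rank.

The proofs of the next two statements are given in Sections 7 and 8.

**5.2 Proposition:**

(i) For $q\ge2$ the functor $C^\bullet:\mathcal W_q\to\operatorname{coGrp}(\mathcal W_{q+1})$ is an equivalence.

(ii) There is an equivalence $\operatorname{coGrp}(\mathcal W_2)\simeq\mathcal F$. Its composite with $C^\bullet:\mathcal W_1\to\operatorname{coGrp}(\mathcal W_2)$ is the completed fundamental group.

**5.3 Proposition:** If $R\ne\mathbb Q$, the groupoid of cogroups of rank one in $\mathcal F$ is contractible, and its objects are not commutative. For $R=\mathbb Z$ the only comultiplications are $x\mapsto xy$ and $x\mapsto yx$.

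If $R=\mathbb Q$, this groupoid is $*\sqcup B\mathbb Q^\times$, and the second component consists of the commutative cogroups.

**Proof of Theorems 4.1 and 4.2.** Let $n\ge2$. Applying 5.2 repeatedly gives rank preserving equivalences
$$\operatorname{coGrp}^k(\mathcal W_n)\simeq\begin{cases}\mathcal W_{n-k},&k\le n-2,\\ \operatorname{coGrp}^{k-n+1}(\mathcal F),&k\ge n-1.\end{cases}$$
We pass to objects of rank one and use 3.3.

For $k\le n-1$ we obtain $D_R(n,k)\simeq B\operatorname{Aut}(S_R^{n-k})$. In the case $k=n-1$ this uses $\operatorname{Aut}(\widehat\Phi_1)=R^\times\simeq\operatorname{Aut}(S^1_R)$. The equivalence is induced by iterating $C^\bullet$, so the forgetful map to $B\operatorname{Aut}(S^n_R)$ is $k$-fold suspension. For $k=n$ we obtain the groupoid of 5.3. Taking fibres gives the spaces $M_R(n,k)$.

A machine with $k>n$ would give two interchanging cogroup structures on $\widehat\Phi_1$ in the ordinary category $\mathcal F$. By the Eckmann–Hilton argument they would be commutative, which is impossible for $R\ne\mathbb Q$. Conversely, a commutative cogroup interchanges with itself. So a functor in the second component of $D_{\mathbb Q}(n,n)$ has the form $\Omega F'$ with $F'\in D_{\mathbb Q}(n,n+1)$.

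Finally let $n=1$ and $R=\mathbb Z$. Then $\mathcal W_1$ is the category of finitely generated free groups. Completion $\mathcal W_1\to\mathcal F$ preserves coproducts, and it is faithful because free groups are residually nilpotent. By 5.3 the cogroup structures on $\mathbb Z$ are $xy$ and $yx$. They are not commutative, and $\operatorname{Aut}(\mathbb Z)$ permutes them freely and transitively. $\square$

## 6. The lower central series

Let $\mathcal D$ be the derived $\infty$-category of $\mathbb Z$. Let $K:\mathcal D\to\mathcal S_*$ be the generalized Eilenberg–Mac Lane space functor, which preserves limits.

Let $\operatorname{Lie}^r(A)$ be the degree $r$ part of the free Lie ring on an abelian group $A$. Let $L^r:\mathcal D_{\ge0}\to\mathcal D_{\ge0}$ be its derived functor [DP]. It is computed by applying $\operatorname{Lie}^r$ to a degreewise free simplicial abelian group, and it preserves filtered colimits.

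**6.1** Represent a connected based space $X$ functorially by a reduced simplicial set, and let $G$ be its Kan loop group [K1]. Then $G$ is degreewise free, $BG\simeq X$, and $G^{ab}$ represents $\widetilde C_*(X)[-1]$. Put
$$N_rX=B(G/\Gamma_{r+1}G),\qquad r\ge0.$$
Then $N_0X=*$, and $X\to N_1X=K(\widetilde C_*X)$ is the Hurewicz map.

The quotient $\Gamma_rG/\Gamma_{r+1}G$ is $\operatorname{Lie}^r(G^{ab})$ [MKS, Chapter 5], and it is central in $G/\Gamma_{r+1}G$. So there are natural fibre sequences
$$N_rX\longrightarrow N_{r-1}X\longrightarrow K\big(L^r(\widetilde C_*(X)[-1])[2]\big).\tag{1}$$

We use the theorem of Curtis [Cu]: if $X$ is simply connected, the connectivity of $\Gamma_rG$ tends to infinity with $r$. In that case $X\simeq\lim_rN_rX$.

**6.2 Lemma:** For $M\in\mathcal D_{\ge0}$ the map $L^r(M)\to\operatorname{Tot}L^r(C^\bullet M)$ is an equivalence in $\mathcal D$.

**Proof.** Represent $M$ by a degreewise free simplicial abelian group. Let $J^j$ be the union of $j+1$ copies of $\Delta^1$ along their common boundary $J^{-1}=S^0$. Then $M\otimes\widetilde{\mathbb Z}[J^\bullet]$ represents the coaugmented object $M\to C^\bullet M$.

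In a fixed simplicial degree this is the Čech conerve
$$[j]\longmapsto P\oplus Q_0\oplus\dots\oplus Q_j,\qquad Q_s=Q,$$
of a split injection $P\to P\oplus Q$ of free abelian groups. It has an extra codegeneracy, and so does its image under $\operatorname{Lie}^r$. The conormalization of that image is therefore a resolution of $\operatorname{Lie}^r(P)$.

We claim that this resolution vanishes in degrees $j>r$. On free abelian groups $\operatorname{Lie}^r$ is a subfunctor of the $r$-th tensor power, and conormalization is exact. So it suffices to treat the tensor power. Its conormalization in degree $j$ is the quotient by the images of $d^1,\dots,d^j$. If $j>r$, a tensor product of $r$ basis elements misses some $Q_s$ with $1\le s\le j$, and so lies in the image of $d^s$. This proves the claim.

We have obtained a finite resolution of the simplicial abelian group $\operatorname{Lie}^r(M)$. Its total complex computes $\operatorname{Tot}L^r(C^\bullet M)$, and the lemma follows. $\square$

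The next statement is a form of the known convergence of the desuspension resolution [Ho], [Bou], [Go]. We include a proof because we need it at each stage of the tower.

**6.3 Corollary:** If $X$ is connected, then $N_rX\to\operatorname{Tot}N_r(C^\bullet X)$ is an equivalence for every $r$. The unit $X\to\operatorname{Tot}C^\bullet X$ is equivalent to $X\to\lim_rN_rX$.

**Proof.** The functor $\widetilde C_*(-)[-1]$ preserves Čech conerves. The first assertion now follows from (1) and 6.2 by induction on $r$. Each $C^jX$ is simply connected, so $C^jX\simeq\lim_rN_rC^jX$. Exchanging the two limits gives the second assertion. $\square$

## 7. Cogroup structures on wedges of spheres

For $q\ge2$ the following lemma is a variant of the desuspension theorem of [Ho] and [KSV]. We also need $q=1$.

**7.1 Lemma:** For $q\ge1$ the functor $C^\bullet:\mathcal W_q\to\operatorname{coGrp}(\mathcal W_{q+1})$ is essentially surjective.

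**Proof.** Let $Y^\bullet$ be a cogroup of rank $a$. Put $A=R^a$ and $M=A[q-1]$. Then $\widetilde C_*(Y^\bullet)[-1]$ is a cogroup in $\mathcal D$ with underlying object $M[1]$. An object of a stable $\infty$-category has an essentially unique cogroup structure [HA, §2.4.3]. So this cogroup is $C^\bullet M$.

Put $T_r=\operatorname{Tot}N_r(Y^\bullet)$. All $Y^j$ are simply connected, so $\operatorname{Tot}Y^\bullet\simeq\lim_rT_r$. By (1) and 6.2 we have $T_1=K(A,q)$ and fibre sequences
$$T_r\longrightarrow T_{r-1}\longrightarrow K(L^r(M)[2]).$$

Since $A$ is a filtered union of free abelian groups, $L^r(M)$ is computed by applying $\operatorname{Lie}^r$ to the standard simplicial model of $A[q-1]$. The result is a simplicial $R$-module which vanishes below degree $q-1$. Hence $K(L^r(M)[2])$ is $q$-connected, and its homotopy groups are $R$-modules.

Let $X=\bigvee_aS^q_R$. Its reduced homology is $A$ in degree $q$, and $\operatorname{Ext}_{\mathbb Z}(A,N)=0$ for every $R$-module $N$. So every based map $X\to K(L^r(M)[2])$ is null.

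Choose $f_1:X\to T_1$ inducing an isomorphism on $H_q$. By the preceding paragraph it lifts successively to all $T_r$, and hence to a map $f:X\to\operatorname{Tot}Y^\bullet$. Let $g:C^\bullet X\to Y^\bullet$ be the adjoint of $f$. Then $f_1$ factors as
$$X\longrightarrow N_1X\simeq\operatorname{Tot}N_1(C^\bullet X)\xrightarrow{\ g_*\ }T_1.$$
The first map is an isomorphism on $H_q$. On $\pi_q$, the map $g_*$ is the homomorphism $H_{q+1}(\Sigma X)\to H_{q+1}(Y^1)$ induced by $g^1$. So $g^1$ is a homology equivalence of simply connected spaces. Therefore $g$ is an equivalence. $\square$

**Proof of Proposition 5.2.** For $q\ge2$ and $X\in\mathcal W_q$, the unit $X\to\operatorname{Tot}C^\bullet X$ is an equivalence by 6.3 and Curtis's theorem. So $C^\bullet$ is fully faithful on $\mathcal W_q$, and (i) follows from 7.1.

Now let $X_a=\bigvee_aS^1_R=K(\Phi_a,1)$. The complex $L^r(\widetilde C_*(X_a)[-1])$ is $\operatorname{Lie}^r(R^a)$ in degree $0$. By (1) and induction, $N_rX_a$ is aspherical. Its fundamental group is
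$$\pi_0(G/\Gamma_{r+1}G)=\Phi_a/\Gamma_{r+1}\Phi_a.$$
These groups form a tower of surjections, so 6.3 gives $\operatorname{Tot}C^\bullet X_a\simeq K(\widehat\Phi_a,1)$.

Send a cogroup $Y^\bullet$ to the group $\pi_1\operatorname{Tot}Y^\bullet$, filtered by the kernels of its maps to $\pi_1\operatorname{Tot}N_r(Y^\bullet)$. By 7.1 and 6.3 this defines an essentially surjective functor $\operatorname{coGrp}(\mathcal W_2)\to\mathcal F$. It is fully faithful because
$$\operatorname{Map}(C^\bullet X_b,C^\bullet X_a)\simeq\operatorname{Map}\big(X_b,K(\widehat\Phi_a,1)\big)\simeq\operatorname{Hom}(\Phi_b,\widehat\Phi_a)=\mathcal F(\widehat\Phi_b,\widehat\Phi_a).$$
This proves (ii). $\square$

## 8. Group laws

For free groups themselves, the analogue of 5.3 is a case of a theorem of Kan [K2]. After completion there are infinite words, and we study them through their logarithms.

Let $\mathfrak L_a$ be the completed free Lie algebra over $\mathbb Q$ on $X_1,\dots,X_a$. Write $x_i^\rho$, $\rho\in R$, for the elements of the $i$-th factor of $\Phi_a$. The rule $x_i^\rho\mapsto e^{\rho X_i}$ defines a filtration preserving homomorphism $\widehat\Phi_a\to\exp\mathfrak L_a$. In the sequence
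$$\operatorname{Lie}^r(R^a)\longrightarrow\Gamma_r\Phi_a/\Gamma_{r+1}\Phi_a\longrightarrow\operatorname{Lie}^r(\mathbb Q^a)$$
the first map is onto and the composite is injective. So $\widehat\Phi_a$ is a subgroup of $\exp\mathfrak L_a$ with graded pieces $\operatorname{Lie}^r(R^a)$. It is the whole group if $R=\mathbb Q$.

Roots in $\exp\mathfrak L_a$ are unique. Hence a morphism of $\mathcal F$ is determined by the images of the $x_i$, and it acts by substituting their logarithms for the $X_i$. A cogroup structure on $\widehat\Phi_1$ is thus given by a series $z(X,Y)\in\mathfrak L_2$ with $e^z\in\widehat\Phi_2$ and
$$z(X,0)=X,\qquad z(0,Y)=Y,\qquad z(z(X,Y),Z)=z(X,z(Y,Z)).\tag{2}$$

For each $t\in\mathbb Q$, equations (2) have the solution
$$z_t=t^{-1}\log(e^{tX}e^{tY})=X+Y+\tfrac t2[X,Y]+\cdots,$$
where $z_0$ is understood to be $X+Y$. The next lemma goes back to Lazard [La].

**8.1 Lemma:** Every solution of (2) in $\mathfrak L_2$ is $z_t$ for a unique $t\in\mathbb Q$.

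**Proof.** The linear term of $z$ is $X+Y$, and its quadratic term is $\frac t2[X,Y]$ for a unique $t$. Suppose that $z$ and $z_t$ agree below degree $d\ge3$, and let $\delta$ be their difference in degree $d$. Associativity gives
$$\delta(Y,Z)-\delta(X+Y,Z)+\delta(X,Y+Z)-\delta(X,Y)=0.$$
So $\delta$ is a $2$-cocycle of $\operatorname{Lie}^d(V^\bullet)$, where $V^j=\mathbb Q^j$ is the cogroup in vector spaces with underlying object $\mathbb Q$.

The cohomology of $V^\bullet$ is $\mathbb Q$ in degree $1$. By the Eilenberg–Zilber theorem, the cohomology of $(V^\bullet)^{\otimes d}$ is concentrated in degree $d$. Over $\mathbb Q$ the functor $\operatorname{Lie}^d$ is a retract of the $d$-th tensor power. Hence $H^2(\operatorname{Lie}^dV^\bullet)=0$. Since $\operatorname{Lie}^d(V^1)=0$, it follows that $\delta=0$. $\square$

**8.2 Lemma:** If $e^{z_t}\in\widehat\Phi_2$, then $t\in R$, and $t\notin pR$ for every prime $p$ which is not invertible in $R$.

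**Proof.** The logarithm of $(xy)^{-1}e^{z_t}$ has no linear term, and its quadratic term is $\frac{t-1}2[X,Y]$. This lies in $\operatorname{Lie}^2(R^2)$, so $t\in R$.

Let $v$ be an indeterminate and $\lambda=\log(1+v)$. Substitute
$$X=\begin{pmatrix}0&0\\0&\lambda\end{pmatrix},\qquad Y=\begin{pmatrix}0&v\\0&0\end{pmatrix}.$$
This gives a continuous homomorphism $\exp\mathfrak L_2\to1+vM_2(\mathbb Q[[v]])$ with
$$x^\rho\longmapsto\begin{pmatrix}1&0\\0&(1+v)^\rho\end{pmatrix},\qquad y^\rho\longmapsto\begin{pmatrix}1&\rho v\\0&1\end{pmatrix}.$$
A subring of $\mathbb Q$ is closed under binomial coefficients. So $\Phi_2$ maps into the closed subgroup $1+vM_2(R[[v]])$, and by continuity so does $\widehat\Phi_2$.

Since $[X,Y]=-\lambda Y$, the series $z_t$ maps to $X+cY$ for some $c\in\mathbb Q[[v]]$. The upper right entry of $e^{s(X+cY)}$ is $cv(e^{s\lambda}-1)/\lambda$, and that of $e^{tX}e^{tY}$ is $tv$. Taking $s=t$ gives $c=t\lambda/(e^{t\lambda}-1)$, to be read as $1$ if $t=0$. Taking $s=1$ shows that the upper right entry of $e^{z_t}$ is $v\varphi$, where
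$$\frac1\varphi=\frac{(1+v)^t-1}{tv}=\sum_{j\ge1}\frac{(t-1)(t-2)\cdots(t-j+1)}{j!}\,v^{j-1}.$$
The last expression is also valid for $t=0$.

Now $\varphi$ lies in $R[[v]]$ and has constant term $1$, so $1/\varphi\in R[[v]]$. In particular
$$\frac{(t-1)(t-2)\cdots(t-p+1)}{p!}\in R.$$
If $t\in pR$, the numerator is nonzero in $R/pR=\mathbb F_p$, while the denominator is zero there. This is a contradiction. $\square$

**Proof of Proposition 5.3.** The group $\operatorname{Aut}(\widehat\Phi_1)=R^\times$ acts on cogroup structures by transport, and this action rescales the parameter $t$. The standard structure has $t=1$. So all $t\in R^\times$ occur, and they form a single free orbit.

If $R\ne\mathbb Q$, each nonunit of $R$ lies in $pR$ for some noninvertible prime $p$. By 8.1 and 8.2 there are then no further structures. For $R=\mathbb Z$ we have $e^{z_1}=xy$ and $e^{z_{-1}}=yx$.

If $R=\mathbb Q$, there is exactly one further structure, $z_0=X+Y$, and its stabilizer is $\mathbb Q^\times$. The quadratic term shows that $z_t$ is commutative only for $t=0$. $\square$

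This completes the proofs of Theorems 4.1 and 4.2.

## 9. Functors which preserve homotopy groups

In this section we prove Theorem 4.3. Under either hypothesis $F(*)\simeq*$. Put $P=\operatorname{Map}(S^m,-):\mathcal C\to\mathcal S_*$. An element $u\in\pi_mF(S^m)$ defines, by the Yoneda lemma, a natural transformation
$$\theta:P\to PF,\qquad f\mapsto F(f)\circ u.$$

**9.1 Lemma:** Suppose that $\pi_0\theta_X:\pi_mX\to\pi_mFX$ is an isomorphism of groups for every $X$. Then each $\theta_X$ is an $H$-map. If each $\theta_X$ also induces isomorphisms on the higher homotopy groups at the base point, then $F\simeq\mathrm{id}$.

**Proof.** The two transformations $P\times P\to PF$ to be compared are classified by the elements $F(i_1+i_2)u$ and $F(i_1)u+F(i_2)u$ of $\pi_mF(S^m\vee S^m)$. These agree by hypothesis. So $\theta_X$ is an $H$-map of grouplike spaces, and under the second hypothesis it is an equivalence.

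If $\mathcal C=\mathcal S_m$, this says that $F\in D(m,m)$, and 4.1 applies. If $\mathcal C=\mathrm{Sp}_m$, then $P$ is the forgetful functor from $E_\infty$ groups to spaces. A product preserving functor from an additive $\infty$-category to spaces lifts uniquely to $E_\infty$ groups [GGN, Section 2]. So $PF\simeq P$ again implies $F\simeq\mathrm{id}$. $\square$

**Proof of 4.3(i).** Let $u$ correspond to the identity of $S^m$ under $\pi_m\cong\pi_mF$. By naturality, $\pi_0\theta$ is the given isomorphism.

If $X$ is $m$-connected, then $\Omega X\in\mathcal C$, and there is a natural comparison map $c_X:F\Omega X\to\Omega FX$. On $\pi_i$, $i\ge m$, it induces a natural endomorphism of $\pi_{i+1}X$. Since $S^{i+1}$ is $m$-connected, this endomorphism is multiplication by an integer $e_i$. We claim that $e_i=\pm1$.

Let $p$ be a prime, and apply $F$ to the two pullback squares
$$\begin{array}{ccccc}K(\mathbb Z,i)&\xrightarrow{\ p\ }&K(\mathbb Z,i)&\longrightarrow&*\\ \downarrow&&\downarrow&&\downarrow\\ *&\longrightarrow&K(\mathbb Z/p,i)&\xrightarrow{\ \beta\ }&K(\mathbb Z,i+1).\end{array}$$
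The left square remains a pullback, because on $\pi_i$ it still gives the short exact sequence $\mathbb Z\to\mathbb Z\to\mathbb Z/p$. The right square gives a map $FK(\mathbb Z,i)\to\operatorname{fib}(F\beta)$ over $FK(\mathbb Z/p,i)$. The induced map of fibres comes from the outer rectangle, so it is $c_{K(\mathbb Z,i+1)}$. We obtain a map of extensions
$$\begin{array}{ccccccccc}0&\to&\mathbb Z&\xrightarrow{\ p\ }&\mathbb Z&\to&\mathbb Z/p&\to&0\\ &&\ \ \downarrow{\scriptstyle\pm e_i}&&\downarrow&&\|\\ 0&\to&\mathbb Z&\to&\pi_i\operatorname{fib}(F\beta)&\to&\mathbb Z/p&\to&0.\end{array}$$
The lower extension represents the class of $F\beta$ in $H^{i+1}(K(\mathbb Z/p,i);\mathbb Z)=\operatorname{Ext}(\mathbb Z/p,\mathbb Z)$. This class is nonzero, so $p\nmid e_i$. As $p$ was arbitrary, $e_i=\pm1$. Hence every $c_X$ is an equivalence.

We now show by induction on $j$ that $\pi_j\theta_X$ is bijective for all $X$. The case $j=0$ is known. For $j\ge1$ we may replace $X$ by its $m$-connected cover, since by naturality this changes neither $\pi_{m+j}X$ nor $\pi_{m+j}FX$. Then $\Omega\theta_X\simeq P(c_X)\circ\theta_{\Omega X}$. So $\pi_j\theta_X$ is bijective because $\pi_{j-1}\theta_{\Omega X}$ is. Lemma 9.1 finishes the proof. $\square$

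**Proof of 4.3(ii).** We use the fact that a surjection between isomorphic finitely generated abelian groups is bijective.

*Step 1: Products.* The map $F(X\times Y)\to FX\times FY$ is onto on homotopy groups, as the inclusions of the two factors show. So it is an equivalence if $X$ and $Y$ have finite type.

*Step 2: The bottom homotopy group.* The homotopy category of finite wedges of $m$-spheres is the category of finitely generated free abelian groups. On it, $T=\pi_mF$ satisfies $T(\mathbb Z^a)\cong\mathbb Z^a$. As in Step 1, the map $T(A\oplus A')\to TA\times TA'$ is bijective. So $T$ is additive, and $TA\cong A\otimes T\mathbb Z$ naturally.

Let $u$ be a generator of $T\mathbb Z$. Then $\pi_0\theta_X$ is an isomorphism for all finite wedges of $m$-spheres. It is bijective for every $X$ by 2.1, since both sides preserve sifted colimits. It is additive by naturality from the case $X=S^m\vee S^m$.

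*Step 3: Finite Postnikov towers.* Call $X$ *good* if $\theta_X$ is an equivalence. Good objects are closed under sifted colimits, and good objects of finite type are closed under finite products.

Let $A$ be finitely generated. Then $K(A,m)$ is good by Step 2, since the source and target of $\theta$ are discrete. The bar construction now shows that $K(A,i)$ is good for all $i\ge m$.

Let $Y$ be good and of finite type, and let $X$ be the fibre of a map $Y\to K(A,i+1)$ with $i\ge m$. Let $K_\bullet$ be the Čech nerve of $*\to K(A,i+1)$, and let $X_\bullet$ be its pullback to $Y$. Their realizations are $K(A,i+1)$ and $Y$. Each vertex of $[j]$ gives an equivalence $X_j\to X\times K_j$.

By Step 1 the functor $PF$ preserves these product decompositions. So $PF(X_\bullet)\to PF(K_\bullet)$ is a cartesian transformation. By descent [HTT, 6.1.3.9],
$$PFX\longrightarrow PFY\longrightarrow PFK(A,i+1)$$
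is a fibre sequence. Comparing it with the fibre sequence for $P$ shows that $X$ is good. By induction, all truncated objects of finite type are good.

*Step 4: Convergence.* Let $d>m$. The sphere $S^d$ is the realization of the simplicial object $Z_\bullet=S^m\wedge(\Delta^{d-m}/\partial\Delta^{d-m})_\bullet$ of $\mathcal C$, which is a point in degrees below $d-m$. Hence, for each $l$, the map
$$FX\longrightarrow F\big(X\vee(S^d)^{\vee l}\big)\simeq\big|F(X\vee Z_\bullet^{\vee l})\big|$$
is $(d-m-1)$-connected.

A mapping cone $X\cup e^{d+1}$ is the realization of the bar construction $[l]\mapsto X\vee(S^d)^{\vee l}$. So $FX\to F(X\cup e^{d+1})$ is also $(d-m-1)$-connected. The truncation $\tau_{\le j}X$ arises from $X$ by attaching cells of dimension at least $j+2$, and $F$ preserves filtered colimits. Thus $FX\to F\tau_{\le j}X$ is $(j-m)$-connected for $j\geq m$.

Letting $j$ grow and using Step 3, we find that every object of finite type is good. This includes the finite wedges of $m$-spheres. By 2.1 every object is good, and Lemma 9.1 gives $F\simeq\mathrm{id}$. $\square$
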